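# The hydrodynamic limit of the flea gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flea gas is a classical particle dynamics that was proposed, on heuristic and numerical grounds, as a way of solving generalized hydrodynamics (GHD). We prove its hydrodynamic limit. For the repulsive Lieb–Liniger scattering shift, we obtain GHD at every coupling and every density allowed by the Pauli principle, provided that jumps are spread over a time of order $(\log N)^2$, where $N$ is the macroscopic scale. Every trajectory then follows its GHD characteristic to within $O(\sqrt{\log N/N})$ in macroscopic units. For instantaneous jumps, performed in any order, we obtain the same estimate below an explicit density threshold, for shifts of either sign with a monotone effective velocity. We also give a smooth positive shift for which the flea gas does not converge to GHD.

*Introduction.* Generalized hydrodynamics [1] describes integrable systems at the Euler scale by a kinetic equation of the type known for soliton gases [2]. Doyon, Yoshimura and Caux [3] proposed a molecular dynamics for this equation, the flea gas. Point particles move freely, and two particles that meet for the first time are displaced by their scattering shift. The pair is then marked and never interacts again. The identification with GHD in [3] rests on a mean-field count of collisions, on monotonicity of the effective velocity, and on simulations.

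Hydrodynamic limits of this type have been proved for hard rods [4], the box-ball system [5], and the Toda lattice at low density [6]. GHD has also been derived for gases of wave packets, whose positions solve implicit equations involving their present order [7]. These results do not cover the flea gas, which has memory: a position depends on which pairs have *ever* met. A jump may cause a meeting that has no macroscopic counterpart. The resulting shift is never undone, and it can cause further meetings. Mestyán and Alba [8] pointed out that the argument of [3] breaks down for the XXZ chain, and reported small numerical deviations. We know of no earlier proof of either convergence or failure.

In this paper we prove both. The main step is to find, for each pair of particles, an exactly increasing function of time that controls their relative motion. It keeps the memory under control with no smallness assumption on the density. We work with one Galilean species, bounded velocities and no external force. Proofs are completed in the Supplementary Material (SM).

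*Generalized hydrodynamics.* Velocities lie in $I=[-B,B]$. The shift $\varphi(v,w)$ is symmetric and $C^1$, and we write $Tf(v)=\int_I\varphi(v,w)f(w)\,dw$. The GHD equations are

$$\partial_t\rho+\partial_x(V\rho)=0,\qquad V(v)=v+\int\varphi(v,w)\rho(w)\big(V(w)-V(v)\big)dw. \tag{1}$$

The initial density $\rho_0(x,v)\ge0$ is bounded and compactly supported. It may be discontinuous. We call it *admissible* if

$$\rho_0\le\bar n\,(1+T\rho_0),\qquad q:=\sup_v\int|\varphi(v,w)|\,\bar n(w)\,dw<1 \tag{2}$$

for some function $\bar n(v)$ bounded above and away from zero. If $\varphi$ takes negative values, we also require $q<1/2$.

In the repulsive Lieb–Liniger (LL) model, $\varphi=2c/((v-w)^2+c^2)$. The Pauli principle is the first inequality in (2) with $\bar n=1/2\pi$, and then $q=\frac2\pi\arctan(B/c)<1$. Thus every LL state of compact support is admissible.

We use the solution of (1) constructed by Hübner and Doyon [9], which is based on the free coordinates of [10]. Define $Y_0$ and $P$ by

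$$Y_0(x,v)=x+\int_{-\infty}^xT\rho_0(x',v)\,dx',\qquad P(Y_0(x,v),v)=\int_{-\infty}^x\rho_0(x',v)\,dx'.$$

Let $Y$ solve

$$Y(t,x,v)=x+\int\varphi(v,w)\,P\big(Y(t,x,w)-wt,\,w\big)\,dw. \tag{3}$$

Then $\rho=\partial_x[P(Y-vt,v)]$ solves (1); see SM I. It is the image of $\rho_0$ under the characteristics $X(t;x_0,v)$, which are defined by

$$Y(t,X,v)=Y_0(x_0,v)+vt. \tag{4}$$

*Classical gases.* Space and time are measured in units of the macroscopic scale $N$. The initial data $(x_i^0,v_i)$ form a Poisson process of intensity $N\rho_0$. Put $\varphi_{ij}=\varphi(v_i,v_j)$, $\omega_{ij}=\operatorname{sgn}(x_j^0-x_i^0)$ and $X_i(t)=X(t;x_i^0,v_i)$. All the gases considered here have the form

$$x_i(t)=x_i^0+v_it-\frac1N\sum_j\varphi_{ij}\,\omega_{ij}\,\chi_{ij}(t), \tag{5}$$

where $\chi_{ij}\in[0,1]$ is the part of its jump that particle $i$ has carried out on account of $j$.

A *flea gas with delay* $\tau\ge0$ is any such evolution with the following two properties.

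- **(F1)** $\chi_{ij}=0$ until $i$ and $j$ have been at the same point.
- **(F2)** $\chi_{ij}=1$ if their initial order was strictly reversed at some time before $t-\tau$.

These are also required at the intermediate stages of an instantaneous chain reaction. The recursive algorithm of [3] is an example with $\tau=0$, whichever order is chosen for the jumps. Indeed, it marks a pair only at a common point, exchanges only marked pairs, and finishes each chain reaction before time advances.

Reference [3] also suggests spreading jumps over a short time by means of a "ghost velocity". We use an exponential version of this idea, the *relaxing flea gas*. If $t_{ij}$ is the first contact time of the pair, set

$$\chi_{ij}(t)=\big(1-e^{-(t-t_{ij})/\tau}\big)\,\mathbf 1_{t\ge t_{ij}}. \tag{6}$$

Each particle thus carries one extra number, a ghost velocity. It decays at rate $1/\tau$ and is kicked by $\mp\varphi_{ij}/N\tau$ at first contacts. Marks are permanent, as in [3].

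*The hydrodynamic limit.* Fix a final time $t_f\ge1$ and put $\delta_N=\sqrt{\log N/N}$. We call $\varphi$ *unimodal* if

$$\varphi\ge0,\qquad (v-w)\,\partial_v\varphi(v,w)\le0. \tag{7}$$

This condition appears in [3], and the LL shift satisfies it.

**Theorem 1 (all admissible densities).** *Let $\varphi$ be unimodal and analytic near $I\times I$, and let $\rho_0$ be admissible. There are constants $K,C$ such that the following holds for large $N$ and $K(\log N)^2/N\le\tau\le1$. With probability at least $1-1/N$, the relaxing flea gas satisfies, for all $i$ and all $t\le t_f$,*

$$|x_i(t)-X_i(t)|\le C(\tau+\delta_N), \tag{8}$$

$$\Big|x_i(t)-x_i^0-v_it+\frac1N\sum_j\varphi_{ij}\big(\mathbf 1_{x_j(t)<x_i(t)}-\mathbf 1_{x_j^0<x_i^0}\big)\Big|\le C\tau. \tag{9}$$

The points $(X_i(t),v_i)$ are a Poisson sample of $N\rho(t)$. Hence (8) implies that the empirical density converges to $\rho(t)$ when $\tau\to0$.

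Estimate (9) is finer than the Euler scale. In microscopic units, the flea gas can be made to obey the wave-packet equations of [7] up to a distance $O((\log N)^2)$, over times of order $N$.

**Theorem 2 (instantaneous jumps, any order).** *Let $\varphi$ be of either sign, and let $\rho_0$ be admissible with $q<1/7$. Suppose that $V(t,x,\cdot)$ is nondecreasing for almost every $(t,x)$. Then, for large $N$ and with probability at least $1-1/N$, every flea gas with delay $\tau\in[0,1]$ satisfies (8) for all $i$ and all $t\le t_f$.*

The monotonicity hypothesis holds for every unimodal shift. For an arbitrary $C^1$ shift, it holds as soon as $B\sup_v\int|\partial_v\varphi(v,w)|\,\bar n(w)\,dw\le1/4$ (SM II). The original algorithm therefore converges for every $C^1$ shift at low enough density. In the LL model it converges for all states with $B<c\tan(\pi/14)$.

**Theorem 3 (failure).** *There are a positive symmetric polynomial $\varphi$, an admissible $\rho_0$ with $q<1/7$, and a time $t$ with the following property. As $N\to\infty$ and $\tau\to0$, the empirical density of none of the gases above converges to $\rho(t)$.*

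So neither unimodality in Theorem 1 nor monotonicity in Theorem 2 can be dropped.

*Why one collision per pair is enough.* Consider the relaxing gas with a unimodal shift. Velocities are almost surely distinct. Between kicks, each $x_i-x_j$ has the form $a+bt+ce^{-t/\tau}$ with $b\neq0$. There are therefore finitely many contact times.

We compare three notions of "$k$ is to the left of $i$".

- The *actual* order is $\sigma_{ik}=\mathbf 1_{x_k<x_i}$.
- The *recorded* order is $m_{ik}=\sigma_{ik}(0)+\omega_{ik}\mathbf 1_{t\ge t_{ik}}$.
- The *ideal* order $s_{ik}$ is defined for $v_i>v_k$ to be $1$ if $x_i\ge x_k$ has occurred by time $t$, and $0$ otherwise. We put $s_{ki}=1-s_{ik}$.

Diagonal entries are zero. Note that $s_{ik}$ is nondecreasing in time if $v_i>v_k$, and nonincreasing if $v_i<v_k$.

Let $\Phi_i(\mathbf x)=x_i+N^{-1}\sum_k\varphi_{ik}\mathbf 1_{x_k<x_i}$ and $y_i=\Phi_i(\mathbf x^0)$. Equations (5) and (6) give

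$$\tau\dot x_i+x_i+\frac1N\sum_k\varphi_{ik}m_{ik}=y_i+v_i(t+\tau). \tag{10}$$

At a non-contact time, call a pair with $v_i>v_k$ *defective* if

- **(a)** $s_{ik}=1$ but $x_i<x_k$, or
- **(b)** $x_i^0>x_k^0$ and the two particles have met.

For every other pair the three orders agree. Put $\varphi_*=1+\max|\varphi|$, and suppose that each particle belongs to at most $NR/\varphi_*$ defective pairs.

For a pair $i,j$, write $z=x_i-x_j$, $\Delta=v_i-v_j$ and $p_k=\max(\varphi_{ik},\varphi_{jk})$. Define

$$A=z+\frac1N\sum_kp_k(\sigma_{ik}-\sigma_{jk}),$$

$$F=y_i-y_j+\Delta(t+\tau)+\frac1N\sum_k\big[(p_k-\varphi_{ik})s_{ik}-(p_k-\varphi_{jk})s_{jk}\big].$$

By (10), the quantity $\tau\dot z+A-F$ equals

$$\frac1N\sum_k\big[p_k(\sigma_{ik}-s_{ik})-\varphi_{ik}(m_{ik}-s_{ik})\big]$$

minus the same sum with $j$ in place of $i$. Only defective pairs contribute. Each contributes at most $\varphi_*/N$, since $\sigma-s$ and $m-s$ never have opposite signs. Thus

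$$|\tau\dot z+A-F|\le2R,\qquad F(0)=\tau\Delta+A(0). \tag{11}$$

The restoring term $A$ has the sign of $z$, and $|A|\ge|z|$.

Now let $\Delta>0$. By (7), $p_k>\varphi_{ik}$ forces $v_k<v_i$, so that $s_{ik}$ is nondecreasing. Likewise $p_k>\varphi_{jk}$ forces $v_k>v_j$, so that $s_{jk}$ is nonincreasing. Therefore

$$F(t)-F(t')\ge\Delta\,(t-t')\qquad(t\ge t'). \tag{12}$$

This holds exactly, for every configuration.

In SM III we deduce from (11) and (12) that a pair can be defective only if both its separation and its relative velocity are small. There are so few such pairs that the assumed bound on defects reproduces itself.

*Conclusion.* The flea gas does solve the GHD equations of the repulsive LL model, at any coupling and density, once its jumps last a polylogarithmic time. This includes domain-wall initial states with finite baths. The instantaneous algorithm is justified at low density for any $C^1$ shift, and Theorem 3 shows that it is not valid in general.

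We have not proved convergence of the *instantaneous* LL flea gas for $q\ge1/7$. External forces, which make pairs cross repeatedly, and unbounded velocities also remain to be treated.

---

# Supplementary Material

## I. The GHD solution and the initial sample

By (2), $P(\cdot,v)$ is bounded and nondecreasing, with slope at most $\bar n(v)$. So (3) is a contraction in the supremum norm over $v$, with constant $q$. Taking differences in (3) shows that $Y$ is Lipschitz in $(t,x)$ and that

$$1-\frac q{1-q}\le\partial_xY\le\frac1{1-q}. \tag{S1}$$

If $\varphi\ge0$, the Neumann series gives the lower bound $1$ instead. In particular, $X$ is well defined, Lipschitz in $t$, and bi-Lipschitz in $x_0$.

Let $H=P(Y-vt,v)$, $\rho=\partial_xH$ and $V=(v-\partial_tY)/\partial_xY$. Almost everywhere, the chain rule gives $\partial_tH=-V\rho$ and $\rho\le\bar n\,\partial_xY$. Differentiating (3) gives $\partial_xY=1+T\rho$ and $\partial_tY=-T(\rho V)$. These identities are the weak form of (1). By (4), $\dot X=V$.

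**Lemma 1.** *For large $N$ and with probability at least $1-N^{-2}$,*

$$\Big|\frac1N\sum_jh(v_j)\,\mathbf 1_{Y_0(x_j^0,v_j)+v_jt<Y(t,x,v_j)+u}-\int h(w)P\big(Y(t,x,w)+u-wt,w\big)dw\Big|\le C\delta_N.$$

*This holds simultaneously for $t\le t_f$, $x,u\in\mathbb R$ and $v\in I$, with $h(w)$ equal to any of $\varphi(v,w)$, $|\varphi(v,w)|$ and $|\varphi(v,w)|\mathbf 1_{w<v}$.*

*Proof.* The integral is the mean of the Poisson sum. For large $|x|$, the function $Y-x$ does not depend on $x$, so it is enough to consider bounded $x$ and $u$. Bernstein's inequality and a union bound prove the estimate on a parameter grid of mesh $1/N$.

Between grid points, the summand changes by $O(1/N)$, except on a strip of width $O(1/N)$ in the variable $Y_0$ and on a velocity interval of length $1/N$. These sets have $\rho_0$-mass $O(1/N)$. The same union bound shows that they contain $O(N\delta_N)$ particles. ∎

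The inequality $X_k<X_i$ is equivalent to $Y_0(x_k^0,v_k)+v_kt<Y(t,X_i,v_k)$. Applying Lemma 1 at times $t$ and $0$, together with (3) and (4), we obtain

$$\Phi_i(\mathbf X(t))=y_i+v_it+O(\delta_N). \tag{S2}$$

Theorem 1 also needs information on much shorter scales. Partition $I$ into finitely many intervals $J$, called *bins*. Put $\bar n(J)=\int_J\bar n$ and $M=1+\int\rho_0$. Let $\mathcal G$ be the set of curves

$$g(v)=a-bv+\int\varphi(v,w)\,\nu(dw),$$

where $a\in\mathbb R$, $0\le b\le t_f+1$, and $\nu$ is a positive measure on $I$ of mass at most $M$.

**Lemma 2.** *Let $\varphi\ge0$ be analytic, and fix the bins and $\gamma\in(0,1)$. There is $K_0$ such that the following holds for large $N$ and $K_0(\log N)^2/N\le\ell\le1$, with probability at least $1-N^{-2}$. There are at most $MN$ particles. Moreover, for every bin $J$, every $r\ge\ell$, every $a\in\mathbb R$ and every $g\in\mathcal G$,*

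$$\#\{j:\ v_j\in J,\ a\le x_j^0\le a+r\}\le\frac{1+\gamma}{1-q}\,Nr\,\bar n(J), \tag{S3}$$

$$\#\{j:\ v_j\in J,\ g(v_j)\le y_j\le g(v_j)+r\}\le(1+\gamma)\,Nr\,\bar n(J). \tag{S4}$$

*Proof.* Let $Y_0^N(x,v)=x+N^{-1}\sum_k\varphi(v,v_k)\mathbf 1_{x_k^0<x}$, so that $y_j=Y_0^N(x_j^0,v_j)$. Take $\beta>0$ small, and cut the line into cells of length $h=\beta\ell$.

By Bernstein's inequality, and a grid in $v$, the following hold outside an event of probability at most $N^Ce^{-cN\ell}$.

- There are at most $MN$ particles.
- The count in each product of a cell and a bin is within $\beta Nh\,\bar n(J)$ of its mean.
- The increment of $Y_0^N-Y_0$ over each cell is at most $\beta h$ in modulus, for all $v$.

Since $\rho_0\le\bar n/(1-q)$, the second statement gives (S3) for small $\beta$. Applying the third to the cells contained in $[x,x']$ gives

$$Y_0(x',v)-Y_0(x,v)\le Y_0^N(x',v)-Y_0^N(x,v)+\beta(x'-x)+\frac{2h}{1-q}. \tag{S5}$$

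Now fix $g,r,J$, and reveal the particles from left to right. The function $Y_0^N(x,v)$ depends only on particles to the left of $x$. Hence the count $Z$ in (S4) has compensator

$$Z^c=N\int_Jdv\int dx\,\rho_0(x,v)\,\mathbf 1_{g(v)\le Y_0^N(x,v)\le g(v)+r}.$$

For each $v$, the relevant values of $x$ form an interval of length at most $r$, on which $Y_0^N$ increases by at most $r$. By (S5) and $\rho_0\le\bar n\,\partial_xY_0$, we get $Z^c\le\Lambda:=(1+C\beta)Nr\,\bar n(J)$. The exponential martingale $\exp(\theta Z-(e^\theta-1)Z^c)$, with $e^\theta=1+\beta$, gives

$$\mathbb P\big(Z\ge(1+\beta)\Lambda,\ Z^c\le\Lambda\big)\le e^{-\beta^2\Lambda/3}.$$

It remains to take a union bound. We may restrict $r$ to a bounded range, since otherwise (S4) is trivial. We may then do the same for $a$, since the $y_j$ are bounded.

The functions $\int\varphi(\cdot,w)\nu(dw)$ are uniformly bounded and analytic on a fixed complex neighbourhood of $I$. Their Chebyshev coefficients therefore decay geometrically. Keeping $C\log N$ coefficients, each rounded to accuracy $N^{-2}$, gives a $1/N$-net for $(g,r)$ with at most $e^{C(\log N)^2}$ elements. Passing to the net widens a strip by $O(1/N)$, which is negligible compared with $\ell$. Choose $\beta$ small and then $K_0$ large. ∎

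## II. Monotonicity of the effective velocity

Fix $(t,x)$. Suppose first that $\varphi$ is unimodal, and choose $\Lambda\ge\sup T\rho$. The map

$$W\mapsto\frac1{1+\Lambda}\Big[v+\int\varphi(v,w)\rho(w)\big(W(w)-W(v)\big)dw+\Lambda W(v)\Big]$$

is a contraction in the supremum norm, with fixed point $V$. If $W$ is $C^1$ and nondecreasing, the bracket has derivative

$$1+\int\partial_v\varphi(v,w)\,\rho(w)\big(W(w)-W(v)\big)dw+(\Lambda-T\rho)W'\ge1.$$

So the iteration preserves monotonicity, and $V$ is nondecreasing. This completes the recursion argument sketched in [3].

For a general shift, let $q_1=\sup_v\int|\partial_v\varphi|\,\bar n\,dw$. From $V\partial_xY=v+T(\rho V)$, $\rho\le\bar n\,\partial_xY$ and (S1), we get $|V|\le B/(1-2q)$. Differentiating (1) in $v$ then gives

$$(1+T\rho)\,\partial_vV\ge1-\frac{2Bq_1}{(1-q)(1-2q)}.$$

This is positive if $q<1/7$ and $Bq_1\le1/4$.

## III. Proof of Theorem 1

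Put $S=2/(1-q)$, so that $1+Sq=S-1$, and put $\gamma=1/(4S)$. Two small constants $\lambda,\varepsilon\in(0,1)$ will be chosen below, in that order. Set

$$\ell=\varepsilon\tau,\qquad R=\lambda\ell,$$

and take bins of equal length $\eta\le\lambda\varepsilon$. With $K=K_0/\varepsilon$, we work on the events of Lemmas 1 and 2. The rest of the argument is deterministic. In Steps 1–5, the constants $C,C_1,\kappa,K_1$ do not depend on $\lambda,\varepsilon,\tau,N$.

We repeatedly use an elementary comparison principle. If $\psi$ is Lipschitz, $\psi(0)\ge0$, and $\dot\psi\ge0$ almost everywhere on $\{\psi<0\}$, then $\psi\ge0$.

Consider the following two properties.

- **(H1)** At non-contact times, each particle belongs to at most $NR/\varphi_*$ defective pairs.
- **(H2)** Every set $\mathcal S$ of particles with velocities in one bin $J$ satisfies $|\mathcal S|\le NS\,\bar n(J)\max(\ell,\operatorname{diam}\mathcal S)$. Here the diameter is that of the set of positions.

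Both hold for short times. There are no defects before the first contact, and (S3) gives (H2) at time $0$ with a constant smaller than $S$.

Let $t_*\le t_f$ be maximal such that both properties hold on $[0,t_*)$. By continuity, (H2) also holds at $t_*$. We show that both persist beyond $t_*$, which forces $t_*=t_f$.

By (H2), an interval of length $r$ contains at most $CN(r+\ell)$ particles. Hence, for some $\kappa\ge1$,

$$|z|\le|A|\le\kappa(|z|+\ell). \tag{S6}$$

If $i,j$ are in the same bin, then $0\le p_k-\varphi_{ik}\le C\eta$. Summing (H2) over bins gives the sharper bound

$$A\le z+S(q+C\eta)\,r\qquad\text{whenever }z\le r\text{ and }r\ge\ell. \tag{S7}$$

### Step 1: Displacements

Let $\mathbf x,\mathbf x'$ be Lipschitz paths, and let $D=\max_i(x_i-x_i')$. At a maximizing index $i$, the inequality $x_k'<x_i'$ implies $x_k<x_i$. Since $\varphi\ge0$, this gives $\Phi_i(\mathbf x)-\Phi_i(\mathbf x')\ge D$. Thus, almost everywhere,

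$$\tau\dot D+D\le\max_i\big[\tau\dot x_i+\Phi_i(\mathbf x)-\tau\dot x_i'-\Phi_i(\mathbf x')\big]. \tag{S8}$$

By (10) and (H1),

$$\big|\tau\dot x_i+\Phi_i(\mathbf x)-y_i-v_i(t+\tau)\big|\le R. \tag{S9}$$

Comparing with the constant path $\mathbf x^0$, in both directions, gives $|x_i(t)-x_i^0|\le Bt+R$. Comparing $\mathbf x$ with its own time translate then gives

$$|x_i(t)-x_i(t')|\le B|t-t'|+2R\qquad(t,t'\le t_*). \tag{S10}$$

Together with (H2), this yields

$$\#\{k:\sigma_{ik}(t)\ne\sigma_{ik}(t')\}\le CN(|t-t'|+\ell). \tag{S11}$$

By (H1), the same bound holds for $s_{ik}$ at non-contact times. So, for a pair in one bin,

$$|F(t)-F(t')|\le C_1\eta\,(\tau+|t-t'|),\qquad C_1\ge1. \tag{S12}$$

### Step 2: The density bound improves

Fix a non-contact time $t<t_*$ and a set $\mathcal S$ as in (H2). Its positions lie in an interval $[x,x+r]$ with $r=\max(\ell,\operatorname{diam}\mathcal S)$. Take $i,j\in\mathcal S$, with $\Delta$ of either sign, and take $r'>r$. For $t'\le t$, put

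$$u(t')=z(t')-r',$$

$$b(t')=F(t)-\big(1+S(q+C\eta)\big)r'-2R-C_1\eta\,(2\tau+t-t').$$

By (11), (S7) and (S12), we have $\tau\dot u+u\ge\tau\dot b+b$ wherever $u\le0$. The initial condition in (11), with $|\Delta|\le\eta$, similarly gives $u(0)\ge\min(b(0),0)$. Since $\dot b\ge0$, the comparison principle yields $u\ge\min(b,0)$ on $[0,t]$.

But $u(t)<0$, and so $b(t)<0$. Letting $r'\downarrow r$, and using $R\le\lambda r$ and $\eta\tau\le\lambda r$, we obtain

$$F(t)\le(S-1+C\lambda)\,r.$$

Now define

$$\xi_j=y_j+v_j(t+\tau)-\frac1N\sum_k\varphi_{jk}\mathbf 1_{x_k(t)<x}.$$

Then

$$\xi_i-\xi_j-F=\frac1N\sum_k\big[(p_k-\varphi_{ik})(\mathbf 1_{x_k<x}-s_{ik})-(p_k-\varphi_{jk})(\mathbf 1_{x_k<x}-s_{jk})\big].$$

A term vanishes unless $x_k\in[x,x+r]$ or $k$ forms a defective pair with $i$ or $j$. The right-hand side is therefore $O(\eta r)$.

It follows that all the $\xi_j$ with $j\in\mathcal S$ lie in an interval of length $(S-1+C\lambda)r$. Equivalently, the points $(v_j,y_j)$ lie in a strip of this width above a curve of $\mathcal G$. Fix $\lambda$ so that $C\lambda\le1/2$. By (S4),

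$$|\mathcal S|\le(1+\gamma)\big(S-\tfrac12\big)Nr\,\bar n(J)\le\big(S-\tfrac14\big)Nr\,\bar n(J).$$

By continuity this holds at $t_*$. There are finitely many sets $\mathcal S$, so (H2) persists beyond $t_*$.

### Step 3: A lower bound on $F$ at contacts

Let $\Delta>0$, and suppose $z(t)=0$ for some $t\in(0,t_*]$. We claim that

$$F(t-)\ge F_0:=\frac{\tau\Delta}\kappa-\kappa\ell-2R. \tag{S13}$$

Suppose instead that $F(t-)=F_0-\theta$ with $\theta>0$. Put

$$b(t')=-\frac{\theta+\Delta(t-t')}\kappa<0.$$

By (12), $F(t')\le F_0+\kappa b(t')$ for $t'<t$.

In particular $A(0)=F(0)-\tau\Delta<0$, so $z(0)<0$. By (S6),

$$\kappa z(0)\le F(0)-\tau\Delta+\kappa\ell\le\kappa b(0).$$

Wherever $z>b$, (S6) gives $A\ge\kappa b-\kappa\ell$. Then (11) gives

$$\tau\dot z\le F_0+2R+\kappa\ell=\tau\dot b.$$

Hence $z\le b<0$ on $[0,t]$, which contradicts $z(t)=0$.

### Step 4: Fast pairs are not defective

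At a contact time $t\le t_*$, the bounds (11), (S6) and (S13) give

$$\tau\dot z(t-)\ge\frac{\tau\Delta}\kappa-2\kappa\ell-4R.$$

By (H2), at most $CN\ell$ particles are at the point of contact. The kicks at time $t$ therefore change $\tau\dot z$ by at most $C\ell$.

Since $\ell=\varepsilon\tau$, there is a constant $K_1$ such that $\Delta\ge K_1\varepsilon$ implies $\dot z(t\pm)>0$ at every contact. Such a pair meets at most once in $[0,t_*]$, and the faster particle then passes from left to right. The pair is not defective before $t_*$, nor just after it.

### Step 5: Slow defective pairs are close

Let $\Delta>0$. Suppose that $s_{ij}$ first equals $1$ at a time $t_0\le t_*$. Then $F\ge-\kappa\ell-2R$ after $t_0$. This follows from (12), combined with $F(0)>0$ if $t_0=0$ and with (S13) otherwise. Wherever $z<0$ we have $A\le z$, and so

$$\tau\dot z\ge-\kappa\ell-4R-z.$$

Since $z(t_0)\ge0$, we conclude that $z\ge-\kappa\ell-4R$ on $[t_0,t_*]$. A pair with a defect of type (a) just after $t_*$ therefore has $|z(t_*)|\le(\kappa+4)\ell$.

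Next, suppose that $z(0)>\kappa\ell+2R$. Then $F\ge F(0)\ge z(0)$. Wherever $z>0$,

$$\tau\dot z\ge z(0)-\kappa\ell-2R-\kappa z,$$

so $z$ cannot reach zero. A pair with a defect of type (b) just after $t_*$ therefore has $|z(0)|\le(\kappa+2)\ell$.

In both cases $|\Delta|<K_1\varepsilon$, by Step 4. Apply (H2) at times $0$ and $t_*$ to the bins that meet $[v_i-K_1\varepsilon,v_i+K_1\varepsilon]$. It shows that particle $i$ belongs to at most $CN\varepsilon\ell$ defective pairs just after $t_*$.

Choose $\varepsilon\le\lambda/(C\varphi_*)$. Then (H1) persists beyond $t_*$, and hence $t_*=t_f$.

### Step 6: The two estimates

By (S2) and the Lipschitz bound on $X_i$,

$$\tau\dot X_i+\Phi_i(\mathbf X)=y_i+v_i(t+\tau)+O(\tau+\delta_N).$$

We also have $\mathbf X(0)=\mathbf x(0)$. Applying (S8) in both directions, with (S9), gives (8).

For (9), let $g_i(t)=y_i+v_it-\Phi_i(\mathbf x(t))$. Take an interval of length $\tau$ in $[0,t_f]$ that contains $t$. By (S9) and (S10), the mean of $g_i$ on this interval is $O(\tau)$. By (S10) and (S11), its oscillation there is $O(\tau)$. Hence $g_i(t)=O(\tau)$, which is (9). ∎

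## IV. Proof of Theorem 2

This is a self-improving estimate, similar in spirit to the low-density argument for the Toda lattice in [6]. Put

$$a_{ij}=\sigma_{ij}(0)+\omega_{ij}\chi_{ij},\qquad\Sigma_{ij}=\mathbf 1_{X_j<X_i}.$$

Equations (5) and (S2) give

$$x_i-X_i=-\frac1N\sum_j\varphi_{ij}(a_{ij}-\Sigma_{ij})+O(\delta_N). \tag{S14}$$

Let $E$ be the supremum of $|x_i-X_i|$ over all particles and all times up to $t_f$, including the intermediate stages of chain reactions. It is finite by (5). Put $e=2E/(1-q)$, and define

$$f_{ij}(t)=Y(t,X_i(t),v_j)-Y_0(x_j^0,v_j)-v_jt=Y(t,X_i,v_j)-Y(t,X_j,v_j).$$

This function is Lipschitz in $t$ and has the sign of $X_i-X_j$. By (S1), $x_i\le x_j$ implies $f_{ij}\le e$, and $x_i\ge x_j$ implies $f_{ij}\ge-e$.

For almost every starting point,

$$\dot f_{ij}=\partial_xY(v_j)\,\big(V(v_i)-V(v_j)\big),$$

evaluated at $(t,X_i(t))$. So $f_{ij}$ is nondecreasing if $v_i>v_j$ and nonincreasing if $v_i<v_j$. By continuity, this monotonicity holds for every starting point.

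Suppose that $a_{ij}\ne\Sigma_{ij}$ at time $t$, and that $v_i>v_j$. There are three cases.

1. **Particle $i$ started on the right.** Then $\Sigma_{ij}=1$, so $\chi_{ij}>0$. By (F1) the pair met at some time $t'\le t$. Hence $0<f_{ij}(0)\le f_{ij}(t')\le e$.
2. **It started on the left, and $\Sigma_{ij}=0$.** Again $\chi_{ij}>0$, so the pair met at some $t'\le t$. Hence $-e\le f_{ij}(t')\le f_{ij}(t)\le0$.
3. **It started on the left, and $\Sigma_{ij}=1$.** Then $\chi_{ij}<1$. By (F2), $x_i\le x_j$ at all times before $t-\tau$. Hence $0<f_{ij}(t)\le e+C\tau$.

The case $v_i<v_j$ is the mirror image. Thus $j$ contributes to (S14) only if

$$|f_{ij}(t)|\le e+C\tau\qquad\text{or}\qquad0<\operatorname{sgn}(v_i-v_j)\,f_{ij}(0)\le e.$$

For fixed $i$, these conditions describe strips of total width $3e+C\tau$ in the variable $Y_0(x_j^0,v_j)$. Lemma 1 and $\partial_yP\le\bar n$ bound their $|\varphi_{ij}|/N$-weighted count by $3qe+C(\tau+\delta_N)$. Therefore

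$$E\le\frac{6q}{1-q}\,E+C(\tau+\delta_N).$$

The coefficient of $E$ is less than $1$ precisely when $q<1/7$. ∎

## V. Proof of Theorem 3

Take $I=[-1,1]$ and three beams. Each has spatial density $1/100$ and is uniform in its velocity band. Let $\mu=10^{-4}$.

| Beam | Velocity band | Initial positions | Mass |
|---|---|---|---|
| 1 | $I_1=[0,\,10^{-6}]$ | $[-0.02,\,-0.01]$ | $\mu$ |
| 2 | $I_2=[10^{-3},\,10^{-3}+10^{-6}]$ | $[0,\,0.01]$ | $\mu$ |
| 3 | $I_3=[1-10^{-6},\,1]$ | $[-101,\,-1]$ | $1$ |

By Weierstrass approximation, choose a symmetric polynomial with $0<\varphi\le3$ on $I\times I$ that is within $0.01$ of

- $0$ on $I_1\times I_1$,
- $1$ on $I_1\times I_2$ and on $I_2\times I_3$,
- $2$ on $I_1\times I_3$.

Take $\bar n=10^4$ on the bands and $\bar n=10^{-3}$ elsewhere. Then (2) holds with $q<0.1$.

The following statements hold with probability tending to one. In the flea gas and along the GHD characteristics, each particle stays within distance $4$ of its free trajectory. By time $150$, beam 3 has therefore passed beams 1 and 2 completely, and it remains to their right.

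At time $200$, the jumps caused by beam 3 are complete up to $o(1)$. Beams 1 and 2 together shift any particle by at most $6\mu+o(1)$. So (5) places beam 1 in $x>1.9$ and beam 2 in $x<1.3$. Every pair formed from these two beams has reversed its order, and is permanently marked.

At time $4000$, the same estimates for the characteristics place beam 1 in $X<2.1$ and beam 2 in $X>4.9$. These beams are back in their original order.

Now apply (S14), which holds for any evolution of the form (5), to a particle $i$ of beam 1.

- For $j$ in beam 3, $a_{ij}=o(1)$ and $\Sigma_{ij}=0$.
- For $j$ in beam 2, $a_{ij}=1-o(1)$ and $\Sigma_{ij}=0$.
- Beam 1 contributes at most $0.01\mu+o(1)$ in modulus.

Hence, uniformly over beam 1,

$$x_i(4000)-X_i(4000)\le-0.98\,\mu+o(1).$$

The mean position of this beam differs from its GHD value by an amount that does not vanish as $N\to\infty$. All positions are bounded, so the empirical density cannot converge to $\rho(4000)$. ∎

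## References

[1] O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).

[2] V. E. Zakharov, Sov. Phys. JETP **33**, 538 (1971); G. A. El, Phys. Lett. A **311**, 374 (2003).

[3] B. Doyon, T. Yoshimura and J.-S. Caux, *Soliton gases and generalized hydrodynamics*, arXiv:1704.05482; Phys. Rev. Lett. **120**, 045301 (2018). We use the algorithm of the April 2017 version.

[4] C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983); P. A. Ferrari, C. Franceschini, D. G. E. Grevino and H. Spohn, *Hard rod hydrodynamics and the Lévy Chentsov field*, arXiv:2211.11117.

[5] D. A. Croydon and M. Sasada, Commun. Math. Phys. **383**, 427 (2021).

[6] A. Aggarwal and M. Nicoletti, *Hydrodynamic limit of the Toda lattice*, arXiv:2611.23805.

[7] B. Doyon and F. Hübner, arXiv:2307.09307; B. Doyon, F. Hübner and T. Yoshimura, Phys. Rev. Lett. **132**, 251602 (2024), and arXiv:2312.14855.

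[8] M. Mestyán and V. Alba, *Molecular dynamics simulation of entanglement spreading in generalized hydrodynamics*, arXiv:1905.03206.

[9] F. Hübner and B. Doyon, *Existence and uniqueness of solutions to the generalized hydrodynamics equation*, arXiv:2411.04922.

[10] B. Doyon, H. Spohn and T. Yoshimura, Nucl. Phys. B **926**, 570 (2018).
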